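# A short proof of the Herry–Malicet–Poly theorem on limit laws of polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herry, Malicet and Poly proved that every limit in law of polynomials of degree at most $d$ in i.i.d. variables with all moments finite is the law of a polynomial of degree at most $d$ in the same variables and independent Gaussians. We give a short self-contained proof, for countably many polynomials at once. It uses an elementary central limit theorem, derived from the Leibniz rule, and one orthogonal complement argument. It needs no Malliavin calculus, fourth moment theorem or invariance principle. We also show that $2d$ moments suffice.

## 1. Introduction

For a family $Z$ of independent random variables, let $\mathcal P_d(Z)$ be the space of real polynomials of degree at most $d$ in finitely many members of $Z$, regarded as random variables. Let $\overline{\mathcal P}_d(Z)$ be its closure in $L^2$. The elements of this closure are the "polynomials in countably many variables" of [HMP].

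**Theorem 1.** *Let $X=(X_i)_{i\ge1}$ be independent real random variables, with finite moments of all orders, whose laws form a finite set. Let $G$ be a sequence of independent standard Gaussians, independent of $X$. Let $d\ge1$ and $F_{n,j}\in\overline{\mathcal P}_d(X)$ for $n,j\ge 1$. If $(F_{n,j})_{j\ge1}$ converges in law in $\mathbb R^{\mathbb N}$ as $n\to\infty$, then the limit is the law of $(P_j)_{j\ge1}$ for some $P_j\in\overline{\mathcal P}_d(X,G)$.*

This contains the main theorem of [HMP] (Theorem 1.1), its multivariate form (Theorem 4.1), and the extension to finitely many laws stated in their introduction. If $X$ is standard Gaussian, then $(X,G)$ is a relabelled copy of $X$. So the laws of Gaussian polynomials of degree at most $d$ form a closed set (their Theorems 1.2 and 3.1).

### Previous proofs

The Gaussian quadratic case is due to Sevastyanov [S]; see [BKNP] for vectors. Herry, Malicet and Poly [HMP] prove the general theorem in two stages. They treat Gaussian inputs by Malliavin calculus and an iterated extraction of influential directions. They then pass to general inputs by a second induction, using the invariance principle of [MOO].

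Assaad [A] and Jones [J] have since given new proofs of the Gaussian stage. Both split a Hilbert space of sequences of chaoses into the span of Wick products and its orthogonal complement. The complement is Gaussian by the fourth moment theorem [NP, PT], which [A] cites and [J] reproves combinatorially. Further diagram or moment computations identify the Wick products with Hermite polynomials. Both papers obtain a finer, graded description of the Gaussian limits, which we do not pursue. De and Servedio [DS] gave an earlier finitary decomposition of this kind.

To my knowledge, the simplest route to Theorem 1 until now was Jones's ultrapower argument followed by the second stage of [HMP].

### What is new

We prove Theorem 1 in one stage, directly for general inputs. The Hilbert space of sequences and the passage to the complement of products are taken from [A, J]. The new ingredient is a short proof that a polynomial in arbitrary independent inputs is nearly Gaussian if it has small influences and is nearly uncorrelated with products (Proposition 3). It replaces the fourth moment theorem, the Wick and diagram calculus, the invariance principle and the second induction. Related criteria appear in [DS, J] for Gaussian inputs, and in [dJ] under a fourth moment hypothesis.

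The idea is clearest when $X$ is Gaussian and $F=\sum_{|S|=d}f_S\prod_{i\in S}X_i$. Integration by parts gives $\mathbb E[FU]=\mathbb E[DU]$, where $D=\sum_S f_S\prod_{i\in S}\partial_i$. Each mixed term in Leibniz's formula for $D(UV)$ pairs $f$ with a tensor product. If $F$ is nearly uncorrelated with products, these terms are negligible, and $D$ behaves like a first-order operator. Since $DF=\mathbb EF^2$, we obtain Stein's identity for the normal law. Section 3 carries this out on any product space.

The complete proof is Sections 2–4. Beyond basic Hilbert space and probability theory, it uses the Paley–Zygmund inequality, the theorems of Prokhorov and Kolmogorov, a free ultrafilter, and the fact that normal laws are determined by their moments. Section 5 weakens the moment hypothesis, which appears to be new.

## 2. Notation and a moment inequality

Write $\|\cdot\|$ for the $L^2$ norm and $\mathcal P_m=\mathcal P_m(X)$. Constants $C,c>0$ depend only on the set of laws and on the degree bounds.

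Let $h_{i,0}=1,h_{i,1},\dots$ be the orthonormal polynomials of the law of $X_i$, with $\deg h_{i,k}=k$. If $X_i$ takes finitely many values, the list is finite, and terms involving a missing polynomial are read as zero. The products
$$e_\alpha=\prod_i h_{i,\alpha_i}(X_i),\qquad |\alpha|=\sum_i\alpha_i\le m,$$
form an orthonormal basis of $\mathcal P_m$.

For $U\in\mathcal P_m$ and a finite set $S$, the *Hoeffding component* $U_S$ is the part of the expansion of $U$ with $\operatorname{supp}\alpha=S$. These components are orthogonal, $U_\emptyset=\mathbb EU$, and $U_S=0$ if $|S|>m$. Let $\mathbb E_S$ integrate out $X_S=(X_i)_{i\in S}$, and write $\mathbb E_i=\mathbb E_{\{i\}}$. From the expansion we read off
$$\mathbb E_SU=\sum_{B\cap S=\emptyset}U_B,\qquad \|U-\mathbb E_iU\|^2=\sum_{S\ni i}\|U_S\|^2, \tag{1}$$
and
$$U-\mathbb E_iU=\sum_{k=1}^m h_{i,k}(X_i)\,V_k,\qquad \sum_k\|V_k\|^2=\|U-\mathbb E_iU\|^2, \tag{2}$$
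where $V_k\in\mathcal P_{m-k}$ does not depend on $X_i$.

The next lemma is a standard form of Bonami's inequality (cf. [MOO]). We include its proof.

**Lemma 2.** *For $U,V\in\mathcal P_m$ we have $\|U\|_4\le C\|U\|$. Consequently*
$$\|UV\|\le C\|U\|\,\|V\|, \tag{3}$$
$$\mathbb P\big(|U|\ge\tfrac12\|U\|\big)\ge c,\qquad \|U\|\le C\|U\|_1. \tag{4}$$

*Proof.* If $a,b\in L^4$ and $\mathbb E[b\mid a]=0$, then $4ab^3\le2a^2b^2+2b^4$ gives
$$\mathbb E(a+b)^4\le \mathbb Ea^4+8\,\mathbb Ea^2b^2+3\,\mathbb Eb^4\le\big(\|a\|_4^2+4\|b\|_4^2\big)^2.$$
Apply this successively to the martingale differences $M_i=\sum_{\max S=i}U_S$ to get
$$\|U\|_4^2\le(\mathbb EU)^2+4\sum_i\|M_i\|_4^2.$$
Since $\mathbb E_iM_i=0$, formula (2) for $M_i$, independence and induction on $m$ give $\|M_i\|_4\le C\|M_i\|$. This proves the first claim. Then (3) follows from Cauchy–Schwarz, and (4) from the Paley–Zygmund inequality for $U^2$. ∎

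By (4), a tight sequence in $\mathcal P_m$ is bounded in $L^2$. Also by (4), $\overline{\mathcal P}_m$ is the closure of $\mathcal P_m$ in probability, so the mode of convergence used to define infinite polynomials does not matter.

## 3. A central limit theorem from the Leibniz rule

For $F\in\mathcal P_d$ define
$$\delta(F)=\max\Big\{\sup_i\|F-\mathbb E_iF\|,\ \ \sup_{U,V}\big|\mathbb E[FUV]\big|\Big\},$$
where $U,V$ range over centred functions of two disjoint finite sets of the variables, with $\|U\|,\|V\|\le1$. This is a seminorm, and $\delta(F)\le\|F\|$.

**Proposition 3.** *Let $F\in\mathcal P_d$ be centred, with $\sigma^2=\mathbb EF^2\le1$. For every $k\ge1$,*
$$\big|\mathbb EF^{k+1}-k\sigma^2\,\mathbb EF^{k-1}\big|\le C_k\,\delta(F).$$

The proof rests on one estimate. Call $u=(u_A)$ a *local family* if it is indexed by the nonempty finite sets $A$, each $u_A\in\mathcal P_m$ depends only on $X_A$, and only finitely many $u_A$ are nonzero. Put $\|u\|_*^2=\sum_A\|u_A\|^2$.

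**Lemma 4.** *For $F\in\mathcal P_d$ and local families $u,v$, each of the sums*
$$\sum_{A\cap B=\emptyset}\mathbb E[F_{A\cup B}\,u_Av_B],\qquad \sum_{A\cap B\ne\emptyset}\mathbb E[F_{A\cup B}\,u_Av_B]$$
*has absolute value at most $C\,\delta(F)\,\|u\|_*\|v\|_*$.*

*Proof.* Discard all sets with more than $d$ elements, since they contribute nothing.

*Disjoint pairs.* Put $\bar u_A=(u_A)_A$ and $\bar v_B=(v_B)_B$. For disjoint $A,B$ we have $(u_Av_B)_{A\cup B}=\bar u_A\bar v_B$, so the corresponding term equals $\mathbb E[F\bar u_A\bar v_B]$. We use the classical decoupling trick. Let $I$ contain each index independently with probability $1/2$, and set
$$U^I=\sum_{A\subseteq I}2^{|A|}\bar u_A,\qquad V^I=\sum_{B\cap I=\emptyset}2^{|B|}\bar v_B.$$
The event $\{A\subseteq I,\ B\cap I=\emptyset\}$ has probability $2^{-|A|-|B|}$ if $A,B$ are disjoint, and is impossible otherwise. So the first sum is the average over $I$ of $\mathbb E[FU^IV^I]$. For each $I$, the polynomials $U^I,V^I$ are centred and depend on disjoint sets of variables. By orthogonality their norms are at most $2^d\|u\|_*$ and $2^d\|v\|_*$. The definition of $\delta$ gives the bound.

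*Overlapping pairs.* A set $S$ can be written as $A\cup B$ in $3^{|S|}$ ways. Hence (1) gives $\sum_{A,B\ni i}\|F_{A\cup B}\|^2\le3^d\delta(F)^2$ for each $i$. By (3) and Cauchy–Schwarz, the second sum has absolute value at most
$$C\sum_i\sum_{A,B\ni i}\|F_{A\cup B}\|\,\|u_A\|\,\|v_B\|\le C\delta(F)\sum_i\Big(\sum_{A\ni i}\|u_A\|^2\Big)^{1/2}\Big(\sum_{B\ni i}\|v_B\|^2\Big)^{1/2}.$$
By Cauchy–Schwarz again, the last sum over $i$ is at most $d\,\|u\|_*\|v\|_*$. ∎

*Proof of Proposition 3.* Write $\delta=\delta(F)$. For a polynomial $U$ define
$$DU=\sum_S\mathbb E_S[F_S\,U].$$
Then $D$ maps each $\mathcal P_m$ into itself, and $\mathbb E[DU]=\mathbb E[FU]$.

**(a) $DF$ is nearly constant.** The polynomial $V=DF-\sigma^2$ is centred. By (1),
$$\|V\|^2=\mathbb E[V\,DF]=\sum_A\mathbb E[F\,F_A\,\mathbb E_AV]=\sum_{A\cap B=\emptyset}\mathbb E[F_{A\cup B}\,F_AV_B].$$
Only nonempty $A,B$ contribute, because $F$ and $V$ are centred. Lemma 4 bounds the sum by $C\delta\|F\|\|V\|$. Thus
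$$\|DF-\sigma^2\|\le C\delta. \tag{5}$$

**(b) $D$ is nearly a derivation.** Let $U,V\in\mathcal P_m$ and $R=D(UV)-U\,DV-V\,DU$. We claim that
$$\|R\|\le C\delta\,\|U\|\,\|V\|. \tag{6}$$

Regard $U$ and $V$ as formal polynomials through their expansions in the $e_\alpha$, and fix a point $x$. Expand $U$ in powers of the differences $X_i-x_i$. Let $u_A$ be the sum of the terms that involve exactly the indices in $A$, so that $u_\emptyset=U(x)$. Define $v_B$ likewise.

Setting $X_i=x_i$ for $i\notin S$ turns $U$ into $\sum_{A\subseteq S}u_A$. Also $\mathbb E[F_Su_A]=0$ when $A\subsetneq S$. Therefore
$$DU(x)=\sum_S\mathbb E[F_S\,u_S].$$
The same formula applies to $UV$, whose terms involving exactly $S$ add up to $\sum_{A\cup B=S}u_Av_B$. So
$$D(UV)(x)=\sum_{A,B}\mathbb E[F_{A\cup B}\,u_Av_B].$$
The terms with $A=\emptyset$ give $U(x)DV(x)$, and those with $B=\emptyset$ give $V(x)DU(x)$. The term common to both vanishes, since $F_\emptyset=0$. Lemma 4 applies to the remaining terms and yields
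$$|R(x)|\le C\delta\,\|u\|_*\|v\|_*. \tag{7}$$

Now let $x$ be an independent copy of $X$. For $U=e_\alpha$,
$$u_A=\prod_{i\in A}\big(h_{i,\alpha_i}(X_i)-h_{i,\alpha_i}(x_i)\big)\prod_{i\notin A}h_{i,\alpha_i}(x_i).$$
This vanishes unless $A\subseteq\operatorname{supp}\alpha$. For fixed $A$, the remaining functions of $(X,x)$ are orthogonal as $\alpha$ varies, and each has squared norm $2^{|A|}$. Hence, for general $U$, the mean of $\|u\|_*^2$ over $x$ is at most
$$\sum_S\sum_{A\subseteq S}2^{|A|}\|U_S\|^2\le3^m\|U\|^2.$$
Averaging (7) and using Cauchy–Schwarz gives $\|R\|_1\le C\delta\|U\|\|V\|$. Since $R\in\mathcal P_{2m}$, (4) gives (6).

**(c) Moments.** Let $R_k=D(F^k)-k\sigma^2F^{k-1}$. By (3), and (6) with $U=F$ and $V=F^k$,
$$\|R_{k+1}-FR_k-F^kR_1\|\le C_k\delta.$$
Starting from (5) and using (3), induction gives $\|R_k\|\le C_k\delta$. Finally, $\mathbb ER_k=\mathbb EF^{k+1}-k\sigma^2\,\mathbb EF^{k-1}$. ∎

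## 4. Proof of Theorem 1

Fix a free ultrafilter on $\mathbb N$. In this section limits in $n$ are taken along it, and "for most $n$" means for all $n$ in some member of it.

### Step 1. Take all limits at once

For $m\le d$, let $\mathcal B_m$ be the space of $L^2$-bounded sequences $F=(F_n)$ in $\mathcal P_m$. By Prokhorov's theorem, any finitely many members of $\mathcal B_d$ have a joint limit law. These laws are consistent. By Kolmogorov's extension theorem, one probability space carries random variables $(\widehat F)_{F\in\mathcal B_d}$ with these joint laws.

A polynomial identity among finitely many sequences that holds for most $n$ also holds almost surely for their limits, because it defines a closed set. In particular, $F\mapsto\widehat F$ is linear. By (3) and uniform integrability, all joint moments pass to the limit.

The space $H_m=\{\widehat F:F\in\mathcal B_m\}$ is closed in $L^2$. To see this, it suffices to sum a series in $H_m$ with $\sum_k\|\widehat{F^{(k)}}\|<\infty$. Scale each $F_n^{(k)}$ down to norm $\|\widehat{F^{(k)}}\|$ whenever its norm is larger. This does not change the limits. Then $F_n=\sum_{k\le n}F^{(k)}_n$ defines a member of $\mathcal B_m$ with $\widehat F=\sum_k\widehat{F^{(k)}}$.

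### Step 2. Construct the limiting variables

Consider two subsets of $L^2$:

- $\Xi$ is the set of limits of the sequences $(X_{i_n})_n$, over all choices of indices $i_n$.
- $N$ is the set of all $\widehat F$ with $F\in\mathcal B_d$, $\mathbb EF_n=0$ and $\lim\delta(F_n)=0$.

Since there are finitely many laws, the limit of $(X_{i_n})$ has the law of $X_{i_n}$ for most $n$.

By Proposition 3 and rescaling, each element of $N$ has the moments of a centred normal law, and so is Gaussian (possibly zero). Since $\delta$ is a seminorm, $N$ is a vector space. Hence an orthonormal basis $\Gamma$ of its closure consists of independent standard Gaussians.

Take distinct $\xi_1,\dots,\xi_r\in\Xi$. For most $n$, their indices form a set $S_n$ of $r$ distinct elements. For a sequence $F$ as in the definition of $N$, (1) gives
$$\|F_n-\mathbb E_{S_n}F_n\|\le\sqrt r\,\delta(F_n)\to0.$$
So every element of $N$ is a limit of polynomials that do not involve $X_{S_n}$. Independence is preserved under limits in law. Thus $\xi_1,\dots,\xi_r$ and the family $N$ are mutually independent.

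It follows that $Z=\Xi\cup\Gamma$ is an independent family with finitely many laws. Put $Q_m=\overline{\mathcal P}_m(Z)$. Then $N\subseteq Q_1$, and (3), applied to $Z$, gives
$$Q_r\,Q_s\subseteq Q_{r+s}\qquad(r+s\le d). \tag{8}$$

### Step 3. Show that $H_m\subseteq Q_m$ for all $m\le d$

We use induction on $m$, the case $m=0$ being trivial. Let $m\ge1$, and let $F\in\mathcal B_m$ be such that $\widehat F$ is orthogonal to the closed subspace $H_m\cap Q_m$. It suffices to show that $\widehat F=0$. The orthogonality means that
$$\lim\mathbb E[F_nW_n]=0\quad\text{whenever } W\in\mathcal B_m\text{ and }\widehat W\in Q_m. \tag{9}$$
Taking $W_n=1$, we may assume that each $F_n$ is centred. We check that both suprema in $\delta(F_n)$ tend to zero.

*Influences.* Choose any indices $i_n$. By (2),
$$W_n:=F_n-\mathbb E_{i_n}F_n=\sum_{k=1}^m h_{i_n,k}(X_{i_n})\,V_{n,k},\qquad (V_{n,k})_n\in\mathcal B_{m-k}.$$
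The polynomial $h_{i_n,k}$ is the same for most $n$, so the limit of $h_{i_n,k}(X_{i_n})$ lies in $Q_k$. The limit of $V_{n,k}$ lies in $Q_{m-k}$ by induction. By (8) and (9),
$$\lim\|W_n\|^2=\lim\mathbb E[F_nW_n]=0.$$

*Products.* Choose any $U_n,V_n$ as in the definition of $\delta$. Put $U_{n,r}=\sum_{|\beta|=r}\mathbb E[U_ne_\beta]\,e_\beta$, and define $V_{n,s}$ likewise. These polynomials have norm at most $1$ and use only the variables of $U_n$ and $V_n$ respectively. Also $U_{n,0}=V_{n,0}=0$.

Each $e_\alpha$ factors as $e_\beta e_\gamma$, where $e_\beta$ uses the variables of $U_n$ and $e_\gamma$ uses the others. Then $\mathbb E[e_\alpha U_nV_n]=\mathbb E[e_\beta U_n]\,\mathbb E[e_\gamma V_n]$. Expanding $F_n$ therefore gives
$$\mathbb E[F_nU_nV_n]=\sum_{r,s\ge1,\ r+s\le m}\mathbb E[F_n\,U_{n,r}V_{n,s}].$$
Here $r,s<m$. By induction and (8), the limit of $U_{n,r}V_{n,s}$ lies in $Q_m$. So every term tends to zero by (9).

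Choosing $i_n,U_n,V_n$ to attain the suprema within $1/n$, we get $\lim\delta(F_n)=0$. Hence $\widehat F\in N\subseteq Q_m$. Thus $\widehat F$ is orthogonal to itself, and $\widehat F=0$.

### Step 4. Conclude

Changing $F_{n,j}$ by at most $1/n$ in $L^2$, we may assume $F_{n,j}\in\mathcal P_d$. For each $j$, the sequence $(F_{n,j})_n$ is tight, so it belongs to $\mathcal B_d$ by (4). The limits $(\widehat F_j)_j$ of these sequences have the given limit law, and they lie in $\overline{\mathcal P}_d(Z)$ by Step 3.

Together they involve only countably many members of $Z$. If a law occurs only $r<\infty$ times in $X$, it occurs at most $r$ times in $\Xi$, because distinct members of $\Xi$ have distinct indices for most $n$. We can therefore replace the members of $\Xi$ that are used by distinct coordinates of $X$ with the same laws, and those of $\Gamma$ by distinct coordinates of $G$. This preserves the joint law and turns each $\widehat F_j$ into some $P_j\in\overline{\mathcal P}_d(X,G)$. ∎

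## 5. Only $2d$ moments are needed

The same proof works under the weakest hypothesis that makes all polynomials of degree $d$ square integrable.

**Theorem 5.** *Theorem 1 remains true if the assumption of finite moments of all orders is replaced by $\mathbb E|X_i|^{2d}<\infty$ for all $i$.*

*Proof.* The basis $(e_\alpha)_{|\alpha|\le d}$ and the seminorm $\delta$ are still defined. Let $0<\varepsilon<1$. By martingale convergence on finitely many finite-dimensional spaces, there is a measurable map $\pi:\mathbb R\to\{1,\dots,M\}$ such that
$$\big\|\mathbb E[q(X_i)\mid\pi(X_i)]\big\|^2\ge(1-\varepsilon^2/d)\,\|q(X_i)\|^2$$
for all $i$ and all polynomials $q$ of degree at most $d$. Let $T$ be conditional expectation given $X'=(\pi(X_i))_i$.

The operator $T$ acts coordinatewise and commutes with each $\mathbb E_i$. So, for $U\in\mathcal P_d$, the variables $TU_S$ are orthogonal. Taking tensor products of the one-variable Gram matrices gives $\|TU_S\|^2\ge(1-\varepsilon^2/d)^{|S|}\|U_S\|^2$. Since $T$ is an orthogonal projection,
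$$\|U-TU\|\le\varepsilon\|U\|\qquad(U\in\mathcal P_d).$$
Moreover $TU\in\mathcal P_{dM}(X')$, and Sections 2 and 3 apply to the bounded variables $X'$.

Section 4 multiplies polynomials in $X$ only when they are independent, so those products remain bounded in $L^2$. It used higher moments for three purposes, which we now recover.

1. *Inequality (4) in degree $d$, and convergence of inner products.* For every $\varepsilon$, the unit ball of $\mathcal P_d$ lies within $L^2$-distance $\varepsilon$ of a set bounded in $L^4$. So the squares of its elements are uniformly integrable, and inner products pass to the limit. Uniform integrability also gives (4), because $\mathbb E[U^2;\,|U|\ge\frac12]\ge\frac34$ when $\|U\|=1$.

2. *Elements of $N$ are Gaussian.* If $U,V$ are functions of $X'$, then $\mathbb E[(TF_n)UV]=\mathbb E[F_nUV]$. Since $T$ commutes with $\mathbb E_i$, it follows that $\delta(TF_n)$, computed for $X'$, is at most $\delta(F_n)$. By Proposition 3, $TF_n$ has a centred Gaussian limit. Letting $\varepsilon\to0$ shows that $F_n$ does too.

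3. *Inclusion (8).* Approximate two elements of $Q_r$ and $Q_s$ in $L^2$ by polynomials of degrees at most $r$ and $s$. The products converge in $L^1$. By (4), which holds for $Z$ by item 1, they also converge in $L^2$.

The rest of Section 4 is unchanged. ∎
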